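\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Sp{\mathbb S}
\def\M{\mathcal M}
\def\e{\varepsilon}
\def\Om{\Omega}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}

\begin{document}
\title[Curvature pinching and critical points]{Curvature pinching and uniqueness of the critical point on geodesically convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $d\ge3$ there is $\delta_d<1$ such that, on a complete $d$-manifold with sectional curvature in $[\delta_d,1]$, the torsion function of every geodesically convex domain has exactly one critical point. Positive curvature alone is not enough in any of these dimensions, and necessarily $\delta_d\to1$. For $-\Delta_gu=f(u)$ with $f(0)>0$ on an arbitrary manifold, we find a curvature invariant $\kappa(p)$ that governs the small convex domains around a point $p$. If $\kappa(p)>0$ the small solution always has one critical point, and if $\kappa(p)<0$ it can have arbitrarily many. In dimension three $\kappa$ is the least sectional curvature.
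\end{abstract}
\maketitle

\section{Introduction}
A classical question asks whether the convexity of $\Om$ forces a positive solution of
\begin{equation}\label{P}
\begin{cases}-\Delta_gu=f(u)&\text{in }\Om,\\ u=0&\text{on }\partial\Om\end{cases}
\end{equation}
to have a single critical point. We study it on a complete connected smooth Riemannian manifold $(\M,g)$ of dimension $d\ge3$. A \emph{convex domain} is a nonempty bounded open set $\Om\subsetneq\M$ any two points of which are joined by a minimizing geodesic contained in $\Om$. It is \emph{strictly convex} if, in addition, $\partial\Om$ is smooth and has positive second fundamental form. For $f\equiv1$ the solution of \eqref{P} is the torsion function.

In $\R^d$, symmetric domains are covered by the theorem of Gidas, Ni and Nirenberg \cite{GNN}, and semi-stable planar solutions by \cite{CC,DGM}. The square root of the torsion function of a convex domain is concave \cite{ML,Ke}, and its maximum is nondegenerate \cite{KL}.

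On manifolds, most results concern surfaces \cite{GP,GGP,KNTW} or constant curvature. On convex domains of the round sphere the first eigenfunction is log-concave \cite{LeW} and the torsion function has concave square root. The latter fact goes back to unpublished work of Korevaar and Treibergs, and is proved by Liang and Wang in \cite{LW}. Small horoconvex domains of hyperbolic space are treated in \cite{ZZ}, and concavity principles for locally symmetric spaces and for conformal deformations in \cite{AL,KST}. In negative curvature, convex domains can have thin necks \cite{BCNSWW,KN}. We know of no earlier theorem that gives uniqueness of the critical point on all convex domains of a manifold with $d\geq3$ and nonconstant curvature.

Enciso, Gladiali and Grossi \cite{EGG}, building on \cite{GG}, constructed solutions with many critical points on small \emph{nearly} convex domains, around any point of any manifold, whenever $f(0)>0$. They expected that true convexity, together with suitable conditions on the curvature and on $f$, would restore uniqueness. Our main result confirms this for the torsion problem, under a condition on the sectional curvature alone.

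\begin{theorem}\label{T1}
For every $d\ge3$ there is $\delta_d\in(0,1)$ with the following property. If $(\M,g)$ is a complete $d$-manifold with $\delta_d\le\sec\le1$, then the torsion function of every convex domain of $\M$ has exactly one critical point, and this point is a nondegenerate maximum.
\end{theorem}

Nothing is assumed about the size, the thinness or the smoothness of the domain, or about derivatives of the curvature. The pinching cannot be replaced by positivity, nor by a pinching that is independent of the dimension.

\begin{theorem}\label{T2}
Let $n\ge2$.
\begin{itemize}
\item[a)] For every $d\ge3$ there are a metric on $\Sp^d$ with positive curvature operator and a strictly convex domain whose torsion function has at least $n$ local maxima.
\item[b)] There is an absolute constant $C$ such that, for $d>Cn$, there are a metric on $\Sp^d$ with $1-Cn/d\le\sec\le1$ and a convex domain whose torsion function has at least $n$ local maxima. In particular $\delta_d\ge1-2C/d$.
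\end{itemize}
\end{theorem}

We next turn to the setting of \cite{EGG}, in which the manifold is fixed, the domain is small and $f\in C^1(\R)$ satisfies only $f(0)>0$. Fix $s_0>0$ such that $f(0)/2<f<2f(0)$ on $[0,s_0]$. When the torsion function of $\Om$ is small enough, \eqref{P} has exactly one solution with $0<u\le s_0$. We call it the \emph{small solution}.

Let $\mathsf R$ be the curvature tensor at $p$ and put $R_\xi y=\mathsf R(y,\xi)\xi$, so that $\langle R_ee',e'\rangle=\sec(e,e')$ for orthonormal $e,e'$. For a strictly convex domain $K$ of the Euclidean space $e^\perp\subset T_p\M$, let $U_K$ be its torsion function, $x_K$ the maximum point of $U_K$, and $G_K$ the Green function. We define
\begin{equation}\label{kappa}
S_K=-\frac1{U_K(x_K)}\int_KG_K(x_K,y)\,D^2U_K(y)\,dy,\qquad
\kappa(p)=\inf_{|e|=1}\ \inf_{K\subset e^\perp}\tr(R_eS_K).
\end{equation}
This number depends only on $\mathsf R$, and we also write $\kappa(\mathsf R)$. If $\sec_{\min}$ and $\sec_{\max}$ are the extreme sectional curvatures at $p$, then by Proposition \ref{Pk}
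\begin{equation}\label{kb}
\tfrac12(3\sec_{\min}-\sec_{\max})\le\kappa\le\sec_{\min},\qquad\text{and}\qquad \kappa=\sec_{\min}\ \text{ if }d=3.
\end{equation}

\begin{theorem}\label{T3}
Let $(\M,g)$ be a complete manifold of dimension $d\ge3$, and let $f\in C^1(\R)$ with $f(0)>0$.
\begin{itemize}
\item[a)] Suppose that $\kappa>0$ on a compact set $\mathcal K\subset\M$. Then there is $r_0>0$ such that, on every convex domain $\Om\subset\mathcal K$ of inradius less than $r_0$, the small solution of \eqref{P} has exactly one critical point, a nondegenerate maximum.
\item[b)] Suppose that $\kappa(p)<0$. Then for every $n$ there are strictly convex domains $\Om\ni p$, of arbitrarily small diameter, on which the small solution has at least $n$ local maxima.
\end{itemize}
\end{theorem}

Since $\kappa$ is continuous, the phenomenon found in \cite{EGG} occurs on truly convex domains around $p$ if $\kappa(p)<0$, and does not if $\kappa(p)>0$. The first case holds as soon as one sectional curvature at $p$ is negative. The second holds if the curvature at $p$ is positive and strictly $1/3$-pinched, or merely positive when $d=3$. We do not treat the case $\kappa=0$, and we do not know whether $\kappa=\sec_{\min}$ for $d\ge4$. The constant $\delta_d$ is obtained by compactness and is not explicit.

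Let us describe the proof of uniqueness. We show that every critical point is a nondegenerate maximum, without proving any concavity property of $u$. A direct perturbation argument does not work, because convex domains can collapse. Indeed, blowing up at a bad critical point produces a cylinder, on which the Hessian of the torsion function is degenerate. The sign that we need is decided by a curvature term of size $\e$, the square of the blow-up scale, while the domains may approach the cylinder far more slowly than $\e$. The key step is a polynomial correction of the exponential map, after which the domain agrees with a \emph{Euclidean} convex set up to $o(\e)$. The Euclidean concavity theorem then takes care of all the larger terms at once, and the remaining term can be computed. It is a multiple of $\tr(R_eS_K)$.

Section \ref{s2} contains the Euclidean results and the proof of \eqref{kb}. The blow-up is carried out in Section \ref{s3}, and the comparison with a Euclidean convex set in Section \ref{s4}. We prove the uniqueness statements in Section \ref{s5} and construct the examples in Section \ref{s6}.

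\section{Results on convex domains and on $\R^d$}\label{s2}
After dividing $u$ by $f(0)$ and changing $f$ outside the range of small solutions, we assume from now on that
\[f(0)=1,\qquad \tfrac12\le f\le2,\qquad \sup|f'|<\infty.\]
If $U$ is the torsion function of $\Om$, every solution of \eqref{P} lies between $U/2$ and $2U$. Moreover $\lambda_1(\Om)\ge1/\max U$. So the energy is strictly convex when $\max U$ is small, and this gives existence and uniqueness of the small solution.

We write $\rho=\dist(\cdot,\M\setminus\Om)$ and use two facts from \cite[\S1]{CG}. First, a convex domain contained in a strongly convex ball has a supporting half-space at each boundary point $b$: the initial velocities of the minimizing geodesics from $b$ to its points lie in a half-space of $T_b\M$. Second, if $\Om$ is convex and $\sec\ge0$ on $\overline\Om$, then $\rho$ is concave along the geodesics of $\Om$. In that case $\Delta\rho\le0$ weakly. Testing this inequality with $\phi^2/\rho$, and using the maximum principle, we get
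\begin{equation}\label{hardy}
\int_\Om\frac{\phi^2}{\rho^2}\le4\int_\Om|\nabla\phi|^2\quad\text{for }\phi\in H^1_0(\Om),\qquad U\le(\max\rho)\,\rho-\frac{\rho^2}2 .
\end{equation}

Fix a base point in $\Om$, let $|y|$ be the distance from it to $y$, and put $\|w\|_N=\|(1+|y|)^{-N}w\|_{L^2}$. Functions in $H^1_0$ are always extended by zero. The following is an estimate of Agmon type.

\begin{lemma}\label{Lw}
Let $\Om$ be a convex domain with $\sec\ge0$ on $\overline\Om$, or a proper open convex subset of $\R^d$. Suppose that $\rho\le(A+|y|)/(8N)$ with $A,N\ge1$. Let $D\subset\Om$ be open and bounded, and let $w\in H^1_0(D)$ solve $-\dive(\mathcal A\nabla w)=-\dive F+h$ in $D$, where $\mathcal A$ is symmetric and $\frac12\le\mathcal A\le2$. Then
\[\|\nabla w\|_N+\|w/\rho\|_N+\|w\|_{N+1}\le C(A,N)\big(\|F\|_N+\|h\|_{N-1}\big).\]
\end{lemma}
\begin{proof}
Let $\omega=(A+|y|)^{-N}$ and $X=\|\nabla(\omega w)\|_{L^2}$. Since $|\nabla\omega|\le\omega/(8\rho)$, Hardy's inequality \eqref{hardy} gives $\|w\nabla\omega\|_{L^2}\le X/4$. Test the equation with $\omega^2w$. The left side equals
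\[\int\langle\mathcal A\nabla(\omega w),\nabla(\omega w)\rangle-w^2\langle\mathcal A\nabla\omega,\nabla\omega\rangle\ \ge\ \tfrac38X^2,\]
and the right side is at most $2X(\|\omega F\|_{L^2}+\|\omega\rho h\|_{L^2})$. This bounds $X$, and hence the three norms.
\end{proof}

We call an open convex set $P\subset\R^d$ \emph{narrow} if $\rho(y)=o(|y|)$ at infinity. If $P$ is not narrow, its recession cone has nonempty interior. A function $w\in H^1_{\rm loc}(\R^d)$ is \emph{tempered} on $P$ if it vanishes a.e.\ outside $P$ and $\|w\|_N+\|\nabla w\|_N<\infty$ for some $N$.

On a narrow set Lemma \ref{Lw} applies for every $N$, and its proof is valid for tempered functions when $N$ is large. Hence, if $\|F\|_N+\|h\|_N<\infty$ for some $N$, the equation $-\Delta w=-\dive F+h$ has exactly one tempered solution. It is the limit of the solutions on any exhaustion of $P$. In particular $P$ has a tempered torsion function $U$, and $\sqrt U$ is concave by \cite{Ke}. For a constant symmetric matrix $T$, let $W_T$ be the tempered solution of
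\begin{equation}\label{W}
\int\nabla W_T\cdot\nabla\phi=\int T\nabla U\cdot\nabla\phi\qquad\text{for all }\phi\in C_c^\infty(P).
\end{equation}
On a strictly convex domain $K$ we have $W_T(x_K)=U_K(x_K)\tr(TS_K)$. Pulling back the torsion function of $(I+\tau T)K$ to $K$ and differentiating in $\tau$, we also obtain
\begin{equation}\label{stretch}
\frac d{d\tau}\Big|_{\tau=0}\log\max U_{(I+\tau T)K}=2\tr(TS_K).
\end{equation}

\begin{lemma}\label{Lc}
Let $P\ni0$ be narrow, and suppose that $\nabla U(0)=0$ and $D^2U(0)(e,e)\ge0$ for a unit vector $e$. Then $P=E\times K$, where $E\ni e$ is a linear subspace and $K\subset E^\perp$ is bounded, and $U$ is invariant under $E$. Moreover, for every algebraic curvature tensor $\mathsf R$,
\[W_{R_e}(0)\ge\kappa(\mathsf R)\,U(0).\]
\end{lemma}
\begin{proof}
The constant rank theorem of \cite{KL} states that a convex solution of $\Delta v=H(v,\nabla v)>0$, with $H$ smooth and $1/H$ convex in $v$, has a Hessian of constant rank. It applies to $v=-\sqrt U$, for which $H=(\frac12+|\nabla v|^2)/(-v)$. Thus $E=\{\nabla v=0\}$ is a submanifold without boundary, and its tangent space at $0$ is $\ker D^2v(0)\ni e$. Being the set of maxima of $U$, it is also convex and closed in $\R^d$. So it is a linear subspace, $P=E\times K$, and $U$ is invariant by uniqueness. The set $K$ contains no ray from $0$, since the positive concave function $\sqrt U$ would be nondecreasing along it. Hence $K$ is bounded.

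Exhaust $P\cap e^\perp$ by strictly convex domains $K_i$ that are symmetric under $x\mapsto-x$ in the factor $E\cap e^\perp$. By Lemma \ref{Lw} and uniqueness, the functions $U$ and $W_{R_e}$ of $K_i$ converge locally smoothly to those of $P$, which are constant in the direction $e$. By symmetry $x_{K_i}\in\{0\}\times K$. Since $U(x_{K_i})\ge U_{K_i}(x_{K_i})\ge U_{K_i}(0)\to U(0)$, we get $x_{K_i}\to0$. Therefore $W_{R_e}(0)/U(0)=\lim\tr(R_eS_{K_i})\ge\kappa(\mathsf R)$.
\end{proof}

\begin{proposition}\label{Pk}
The function $\kappa$ is continuous and satisfies \eqref{kb}.
\end{proposition}
\begin{proof}
On the slab $\{|y\cdot e'|<1\}$, where $e'\perp e$ is a unit vector, we have $W_T=\langle Te',e'\rangle U$. So Lemma \ref{Lc} gives $\kappa\le\sec_{\min}$.

Now let $K$ be strictly convex with $x_K=0$, and write $U=U_K$, $m=U(0)$, $G=G_K(0,\cdot)$. Clearly $\tr S_K=1$. By the concavity of $\sqrt U$,
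\[S_K+S'\ge0,\qquad\text{where }S'=\frac1m\int_KG\,\frac{\nabla U\otimes\nabla U}{2U}\ge0 .\]
The nonnegative function $V=U-U\log(U/m)$ satisfies $-\Delta V\ge|\nabla U|^2/U$ and $V(0)=m$. Hence $\sigma:=\tr S'\le\frac12$. It follows that
\[\tr(R_eS_K)\ge(1+\sigma)\sec_{\min}-\sigma\sec_{\max}\ge\tfrac12(3\sec_{\min}-\sec_{\max}).\]
It also follows that the matrices $S_K$ are uniformly bounded, so $\kappa$ is continuous.

Finally let $d=3$, so that $K$ is planar. It suffices to show that $S_K>0$. Let $\mu$ be the harmonic measure of $K$ at $0$. For a vector $\xi\neq0$, the function $\partial_\xi U$ is harmonic and vanishes at $0$. For every affine function $\ell$ we have $\Delta(\ell\,\partial_\xi U)=2D^2U(\xi,\nabla\ell)$, and therefore
\[\int_{\partial K}\ell\,\partial_\xi U\,d\mu=-2m\,\langle S_K\xi,\nabla\ell\rangle .\]
On $\partial K$ the function $\partial_\xi U$ has exactly two zeros, and it changes sign at both. If $\ell\not\equiv0$ vanishes at these two points, the integral is not zero. Thus $S_K$ is invertible for every $K$. Minkowski combinations join $K$ to a disc, for which $S_K=I/2$. Hence $S_K>0$.
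\end{proof}

\section{The blow-up at a critical point}\label{s3}
In this section and the next we consider complete manifolds $(\M_j,g_j)$, convex domains $\Om_j\subset\M_j$, points $x_j\in\Om_j$ and positive numbers $\e=\e_j\to0$. We identify $T_{x_j}\M_j$ with $\R^d$ by an orthonormal frame, use normal coordinates $y$ at $x_j$, and assume the following.
\begin{itemize}
\item[(H1)] $\rho_j(x_j)=1$ and $\sec\ge0$ on $\overline\Om_j$. On the ball of radius $c\e^{-1/2}$ about $x_j$ we have $|{\rm Rm}_j|\le C\e$, and the injectivity radius is at least $c\e^{-1/2}$.
\item[(H2)] In the radially parallel frame, $\e^{-1}{\rm Rm}_j$ converges locally uniformly on $\R^d$ to a constant tensor $\mathsf R$.
\item[(H3)] $u_j\in H^1_0(\Om_j)$ solves $-\Delta_{g_j}u_j=f(\e u_j)$, with $\nabla u_j(x_j)=0$ and $\nabla^2u_j(x_j)(e,e)\ge0$, where $e=(1,0,\dots,0)$.
\end{itemize}
Both uniqueness theorems rest on the following statement, whose proof ends in Section \ref{s4}.

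\begin{proposition}\label{key}
If {\rm(H1)--(H3)} hold, then $\kappa(\mathsf R)\le0$.
\end{proposition}

We pass to subsequences freely. In normal coordinates the metrics $g_j$ converge locally uniformly to the Euclidean one. Near the origin we also use the estimate of Jost and Karcher \cite{JK}. Under (H1) it provides harmonic coordinates on the unit ball about $x_j$, agreeing with $y$ to first order at $x_j$, in which
\begin{equation}\label{JK}
\|g_j-I\|_{C^{1,\alpha}}\le C\e
\end{equation}
for a fixed $\alpha\in(0,1)$. By the geodesic equation, in these coordinates each unit speed geodesic from $x_j$ differs from its tangent line by $O(\e)$ in $C^{2,\alpha}$. In particular the two charts differ by $O(\e)$ in the uniform norm.

The functions $\rho_j$ converge locally uniformly to a function $\rho$. Since they are concave on $\Om_j$, the set $P=\{\rho>0\}$ is convex. Moreover $B_1\subset P\ne\R^d$, and $\rho$ is the distance to $\R^d\setminus P$.

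\begin{lemma}\label{Lb}
The set $P$ is narrow. For every $N$, Lemma \ref{Lw} applies to $\Om_j$ for large $j$, with $A$ independent of $j$. The norms $\|u_j\|_{d+3}+\|\nabla u_j\|_{d+3}$ are bounded, and $u_j\rightharpoonup U$ in $H^1_{\rm loc}(\R^d)$, where $U$ is the torsion function of $P$. Finally, $P$ satisfies the hypotheses of Lemma \ref{Lc}.
\end{lemma}
\begin{proof}
\emph{Step 1: local bounds.} Comparison with the unit ball gives $u_j(0)\ge c$. Thus $\tilde u_j=u_j/u_j(0)$ satisfies $0\le-\Delta_{g_j}\tilde u_j\le C$. Fix $R>0$. For $y\in\Om_j\cap B_R$ and $t\in[0,1]$ we have $\rho_j(ty)\ge1-t+t\rho_j(y)$. A Harnack chain along this segment gives $\tilde u_j\le C_R\,\rho_j^{-C_R}$ in $\Om_j\cap B_R$. The same inequality, integrated in polar coordinates, bounds $\int_{\Om_j\cap B_R}\rho_j^{-1/2}$. So $\tilde u_j$ is bounded in $L^q(B_R)$ for some small $q>0$.

The extension by zero satisfies $-\Delta_{g_j}\tilde u_j\le C$. By the local maximum principle, which holds for every $q>0$ \cite[Theorem 4.1]{HL}, it is bounded in $B_{R/2}$. The inequalities of Caccioppoli and Hardy now bound $\nabla\tilde u_j$ and $\tilde u_j/\rho_j$ in $L^2_{\rm loc}$.

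We obtain a limit $\tilde U\ge0$ in $H^1_{\rm loc}(\R^d)$ which vanishes outside $P$ and solves $-\Delta\tilde U=a$ in $P$, for a constant $a\ge0$. As $P$ is convex, $\tilde U$ is continuous on $\R^d$. By \eqref{JK} and Schauder estimates,
\begin{equation}\label{lim}
\tilde U(0)=1,\qquad\nabla\tilde U(0)=0,\qquad D^2\tilde U(0)(e,e)\ge0 .
\end{equation}

\emph{Step 2: $P$ is narrow.} Otherwise $P$ is a Lipschitz epigraph in a direction $\xi$ interior to its recession cone. If $a>0$, the torsion functions of $P\cap B_R$ increase to a function $V\le\tilde U/a$, and $\partial_\xi V\ge0$ because $P+t\xi\subset P$ for $t>0$. If $a=0$, put $V=0$.

The function $H=\tilde U-aV$ is nonnegative, harmonic, and vanishes on $\partial P$. A nonnegative harmonic function that vanishes on a Lipschitz graph in a ball centered on the graph is nondecreasing in the vertical direction in a smaller concentric ball. The ratio of the radii depends only on $d$ and on the Lipschitz constant \cite[Theorem 11.10]{CS}. Applying this on large balls gives $\partial_\xi H\ge0$ in $P$.

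So $\partial_\xi\tilde U$ is a nonnegative harmonic function. It vanishes at $0$, hence everywhere. This is impossible, because $\tilde U(0)=1$ and the ray from $0$ in the direction $-\xi$ meets $\partial P$.

\emph{Step 3: global bounds.} Given $N$, choose $A\ge1$ with $\rho\le A/(16N)$ on $\overline B_A$. For large $j$ we then have $\rho_j\le A/(8N)$ on $\overline B_A$. Concavity along minimizing geodesics from $x_j$ gives $\rho_j\le(A+|y|)/(8N)$ on all of $\Om_j$. Bishop's comparison along the same geodesics shows that $\Om_j\cap B_R$ has volume at most $CR^d$. Lemma \ref{Lw} with $N=d+2$ therefore bounds $u_j$, $\nabla u_j$ and $u_j/\rho_j$. The limit of $u_j$ is a tempered solution of $-\Delta U=1$, so it is the torsion function of $P$. It is a positive multiple of $\tilde U$, and \eqref{lim} gives the last assertion.
\end{proof}

\section{The exponential map and the convex hull}\label{s4}
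Put $L=\e^{-1/20}$ and $\Om_j'=\Om_j\cap B_L$. For large $j$ the ball $B_L$ is strongly convex, so $\Om_j'$ is a convex domain. The expansions below are classical for a fixed metric. We check that they require no derivatives of the curvature.

\begin{lemma}\label{Lg}
In $B_{L}$ we have $|g_j-I|\le C\e|y|^2$, and
\[\e^{-1}(g_j-I)_y(\xi,\xi)\to-\tfrac13\langle R_y\xi,\xi\rangle\]
locally uniformly. Let $b,y\in\overline B_L$, and put $\xi=y-b$ and $\lambda=1+|b|+|y|$. Then the minimizing geodesic $c:[0,1]\to\overline B_L$ from $b$ to $y$ satisfies, uniformly in $b$ and $y$,
\begin{equation}\label{vel}
\dot c(0)=\xi+\tfrac\e3R_\xi b+o(\e)\lambda^4 .
\end{equation}
\end{lemma}
\begin{proof}
Let $\vartheta$ and $\varpi$ be the coframe and the connection form of the radially parallel frame. If $J$ is the Jacobi field along $t\mapsto tx$ with $J(0)=0$ and $J'(0)=\zeta$, then $\vartheta_x(\zeta)=J(1)$ and $\varpi_x(\zeta)=\int_0^1{\rm Rm}_j|_{tx}(x,J(t))\,dt$. By the Jacobi equation, $|\vartheta_x-I|\le C\e|x|^2$ and $|\varpi_x|\le C\e|x|$. On bounded sets, (H2) gives
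\[\vartheta_x(\zeta)=\zeta-\tfrac\e6\mathsf R(\zeta,x)x+o(\e),\qquad\varpi_x(\zeta)=\tfrac\e2\mathsf R(x,\zeta)+o(\e).\]
This proves the statements on $g_j=|\vartheta|^2$.

The vector $V=\vartheta(\dot c)$ solves $\dot V=-\varpi(\dot c)V$. Hence $\dot c=\xi+O(\e\lambda^3)$, and \eqref{vel} always holds with an error $O(\e\lambda^3)$. For bounded $\lambda$ we obtain more precisely
\[V=\dot c-\tfrac\e6\big(\mathsf R(\xi,b)b-tR_\xi b\big)+o(\e),\qquad\dot V=-\tfrac\e2R_\xi b+o(\e).\]
Thus $\dot c(t)=\dot c(0)-\frac23\e tR_\xi b+o(\e)$, and integration gives \eqref{vel} with an error $o(\e)$. The two error bounds together imply the uniform bound $o(\e)\lambda^4$.
\end{proof}

We now correct the coordinates. Write $y=(y_1,y')$ and $Z_0(y)=\frac13y_1^2R_ey$. The expression $D^2Z_0(y)(\xi,\xi)-\frac23R_\xi y$ is linear in $y$ and quadratic in $\xi$, and it vanishes for $\xi=e$. Hence, for a constant $C_0$,
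\begin{equation}\label{B}
\big|D^2Z_0(y)(\xi,\xi)-\tfrac23R_\xi y\big|\le C_0|y|\,|\xi|\,|\xi'| .
\end{equation}
Fix $\eta>0$, on which the constants below may depend, and set
\[\theta(y)=\eta|y|^4+\frac{C_0^2}\eta|y'|^2,\qquad Z(y)=Z_0(y)-\theta(y)\,y,\qquad\Psi_j^-(y)=y+\e Z(y).\]
The field $Z_0$ straightens the geodesics in the direction $e$. The term $-\theta y$ adds convexity in the other directions, and its large part will have no effect on the second derivative along $e$.

\begin{lemma}\label{Lh}
There are numbers $\tau_j\to0$ such that the Euclidean convex hull $C_j$ of $\Psi_j^-(\Om_j')$ satisfies
\[\Psi_j^-(\Om_j')\subset C_j\subset\Psi_j^+(\Om_j'),\qquad\text{where }\Psi_j^+(y)=\big(1+\tau_j\e(1+|y|^4)\big)\Psi_j^-(y).\]
\end{lemma}
\begin{proof}
Write $\Psi=\Psi_j^-$. On $B_{2L}$ we have $|\Psi(y)-y|\le C\e L^5\to0$ and $|D\Psi-I|\le C\e L^4\to0$. Thus $\Psi$ is a diffeomorphism onto its image, and the same holds for $\Psi_j^+$ whenever $\tau_j\to0$.

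Let $b\in\partial\Om_j'$. The supporting half-space at $b$ gives a Euclidean unit vector $\nu$ such that $\nu\cdot D\Psi(b)\dot c(0)\le0$ for the geodesic $c$ from $b$ to any $y\in\Om_j'$. Put $\xi=y-b$ and $\ell=b+t\xi$, and note that $R_\xi\ell=R_\xi b$. Taylor's formula and \eqref{vel} give
\begin{equation}\label{sig}
\sigma:=\nu\cdot(\Psi(y)-\Psi(b))\le\e\int_0^1(1-t)\,\nu\cdot\Big(D^2Z(\ell)(\xi,\xi)-\tfrac23R_\xi\ell\Big)dt+o(\e)\lambda^4 .
\end{equation}
In particular $\nu\cdot\xi\le C\e L^5$. The choice $y=\frac34\nu\in B_1$ shows that $\nu\cdot b\ge\frac34-o(1)$.

Suppose that $\sigma\ge0$. Then $|\nu\cdot\xi|\le C\e L^5$, and so $\nu\cdot\ell\ge\frac12$. At the point $\ell$,
\begin{gather*}
\nu\cdot D^2(\theta y)(\xi,\xi)=D^2\theta(\xi,\xi)\,\nu\cdot\ell+2D\theta(\xi)\,\nu\cdot\xi\ge\tfrac12D^2\theta(\xi,\xi)-C\e L^9,\\
\tfrac12D^2\theta(\xi,\xi)\ge2\eta|\ell|^2|\xi|^2+\frac{C_0^2}\eta|\xi'|^2\ge\eta|\ell|^2|\xi|^2+C_0|\ell|\,|\xi|\,|\xi'| .
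\end{gather*}
Insert these inequalities and \eqref{B} in \eqref{sig}. Since $\e L^9\to0$ and $\int_0^1(1-t)|\ell|^2dt\ge|\xi|^2/36$, we get
\[\sigma\le-\frac{\e\eta}{36}|\xi|^4+o(\e)\big(1+|b|^4+|\xi|^4\big)\le o(\e)(1+|b|^4).\]

Consequently $\nu\cdot(x-\Psi(b))\le o(\e)(1+|b|^4)$ for every $x\in C_j$, uniformly in $b$. As $\nu\cdot\Psi(b)\ge\frac12$, we can choose $\tau_j\to0$ so that $\Psi_j^+(b)\notin C_j$ for all $b\in\partial\Om_j'$. The connected set $C_j$ then contains $0$ and misses $\partial\Psi_j^+(\Om_j')$, which proves the lemma.
\end{proof}

Define the polynomial field of symmetric matrices $\gamma$ by
\[\gamma_y(\xi,\xi)=-\tfrac13\langle R_y\xi,\xi\rangle-2\langle DZ(y)\xi,\xi\rangle,\]
and let $z$ be the tempered solution on $P$ of
\begin{equation}\label{z}
\int\nabla z\cdot\nabla\phi=\int\gamma(\nabla U,\nabla\phi)-\tfrac12\tr\gamma\,(\nabla U\cdot\nabla\phi-\phi)+f'(0)U\phi,\qquad\phi\in C_c^\infty(P).
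\end{equation}

\begin{lemma}\label{Lv}
Let $v_j$ be the Euclidean torsion function of $C_j$. Then
\[k_j(t):=\e^{-1}\big(u_j(te)-v_j(te)\big)\to z(te)\qquad\text{in }C^2\big([-\tfrac18,\tfrac18]\big).\]
\end{lemma}
\begin{proof}
Let $v_j^\pm$ be the Euclidean torsion function of $\Psi_j^\pm(\Om_j')$, so that $v_j^-\le v_j\le v_j^+$. Fix a sign. Then $\hat v_j=v_j^\pm\circ\Psi_j^\pm$ is the torsion function of $\Om_j'$ for the metric $\hat g_j=(D\Psi_j^\pm)^TD\Psi_j^\pm$. By Lemma \ref{Lg}, $\e^{-1}(g_j-\hat g_j)$ is bounded by $C(1+|y|)^4$ in $B_L$ and converges locally uniformly to $\gamma$.

Let $\mathcal A_j=\sqrt{\det g_j}\,g_j^{-1}$, and define $\hat{\mathcal A}_j$ from $\hat g_j$ in the same way. Take $\chi\in C_c^\infty(B_L)$ with $\chi=1$ on $B_{L/2}$ and $|\chi|,|\nabla\chi|\le1$. The function $z_j=\e^{-1}(\chi u_j-\hat v_j)\in H_0^1(\Om_j')$ solves, with the Euclidean divergence and gradient,
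\begin{gather*}
-\dive(\hat{\mathcal A}_j\nabla z_j)=-\dive F_j+h_j,\\
F_j=\frac{\hat{\mathcal A}_j\nabla(\chi u_j)-\mathcal A_j\nabla u_j}\e,\qquad h_j=\frac{f(\e u_j)\sqrt{\det g_j}-\sqrt{\det\hat g_j}}\e .
\end{gather*}
Where $\chi\ne1$ we have $\e^{-1}\le C|y|^{20}$. Hence
\[|F_j|+|h_j|\le C(1+|y|)^{20}(1+u_j+|\nabla u_j|).\]
By Lemmas \ref{Lb} and \ref{Lw}, the functions $z_j$, $\nabla z_j$ and $z_j/\rho_j$ are bounded in $\|\cdot\|_N$ for a large fixed $N$. Moreover, weakly in $L^2_{\rm loc}(P)$,
\[F_j\rightharpoonup\big(\gamma-\tfrac12\tr\gamma\,I\big)\nabla U,\qquad h_j\rightharpoonup f'(0)U+\tfrac12\tr\gamma .\]
So every weak limit of $z_j$ is a tempered solution of \eqref{z}, and equals $z$.

On $B_{3/4}$ the data $F_j$ and $h_j$ are bounded. By the De Giorgi--Nash estimate, $z_j\to z$ uniformly on $B_{2/3}$. It follows that $v_j^\pm\to U$ uniformly, and therefore smoothly, near $\overline B_{1/2}$. Hence, uniformly on $B_{1/2}$,
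\[\frac{u_j-v_j^\pm}\e=z_j+\frac{v_j^\pm\circ\Psi_j^\pm-v_j^\pm}\e\to z+Z\cdot\nabla U .\]
The limit does not depend on the sign, so $\e^{-1}(u_j-v_j)$ has the same limit. By Lemma \ref{Lc}, $\nabla U(te)=0$. Thus $k_j(t)\to z(te)$ uniformly.

It remains to bound $k_j$ in $C^{2,\alpha}$. Let $\bar u_j$ be the function $u_j$ written in the harmonic coordinates \eqref{JK}. All derivatives of $v_j$ are bounded on $B_{2/5}$. On $B_{1/3}$, the difference $\bar u_j-v_j$ is $O(\e)$, and its Euclidean Laplacian is $O(\e)$ in $C^\alpha$. So it is $O(\e)$ in $C^{2,\alpha}(B_{1/4})$. In these coordinates the geodesic $t\mapsto\exp_{x_j}(te)$ is a curve $c_j$ with $c_j(t)-te=O(\e)$ in $C^{2,\alpha}$. Therefore
\[\e k_j(t)=(\bar u_j-v_j)(c_j(t))+v_j(c_j(t))-v_j(te)=O(\e)\qquad\text{in }C^{2,\alpha}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
By (H3) and Lemma \ref{Lv}, $\partial_1v_j(0)=-\e k_j'(0)=O(\e)$. Since $C_j$ is convex, $\sqrt{v_j}$ is concave, and so
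\[\partial_{11}v_j(0)\le\frac{(\partial_1v_j(0))^2}{2v_j(0)}=O(\e^2).\]
Thus $0\le\e^{-1}\nabla^2u_j(x_j)(e,e)\le k_j''(0)+O(\e)$, and in the limit $\partial_{11}z(0)\ge0$.

We now compute this derivative. The coefficient of $y_1^2$ is $-\frac13R_e$ in $-\frac13R_y$, and it is $-\frac23R_e$ in $-(DZ_0+DZ_0^T)$. The derivative of the field $|y'|^2y$ is affine in $y_1$. Hence
\[\gamma=-y_1^2R_e+\gamma'+\eta\gamma'',\]
where $\gamma'$ is affine in $y_1$, and $\gamma''$ comes from the field $|y|^4y$ and does not depend on $\eta$. Accordingly $z=z^0+\eta z^1$, where $z^1$ solves \eqref{z} with $\gamma''$ in place of $\gamma$ and without the term $f'(0)U\phi$.

The set $P$ and the function $U$ are invariant under translations along $e$. So the second difference $z^0(\cdot+te)+z^0(\cdot-te)-2z^0$ solves \eqref{z} with the constant matrix $-2t^2R_e$ in place of $\gamma$, again without the last term. The trace term drops out, because $\int(\nabla U\cdot\nabla\phi-\phi)=0$. By \eqref{W} and uniqueness, the second difference equals $-2t^2W_{R_e}$. Lemma \ref{Lc} now gives
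\[0\le\partial_{11}z(0)=-2W_{R_e}(0)+\eta\,\partial_{11}z^1(0)\le-2\kappa(\mathsf R)U(0)+\eta\,\partial_{11}z^1(0).\]
Since $z^1$ does not depend on $\eta$, letting $\eta\to0$ yields $\kappa(\mathsf R)\le0$.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T3} a)}\label{s5}
It suffices to show that the Hessian is negative definite at every critical point. Indeed, the sets $\{u\ge s\}$ with $s>0$ are compact, so every ascending gradient trajectory then converges to a nondegenerate maximum. The basins of the maxima are open and disjoint, and $\Om$ is connected. So there is only one maximum.

\begin{proof}[Proof of Theorem \ref{T3} a)]
By \eqref{kb} we have $\sec>0$ on $\mathcal K$. By \eqref{hardy}, the small solution exists when the inradius is small. If the statement fails, there are convex domains in $\mathcal K$ with inradius tending to zero, and critical points $x_j\to p\in\mathcal K$ at which the Hessian is not negative definite. Choose convergent orthonormal frames at $x_j$ such that the Hessian is nonnegative on the first vector. Put $\e_j=\rho_j(x_j)^2$, and divide both the metric and the solution by $\e_j$. Then (H1)--(H3) hold, with $\mathsf R$ the curvature tensor at $p$. Proposition \ref{key} gives $\kappa(p)\le0$, a contradiction.
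\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
In positive curvature a convex domain contracts onto the unique maximum point of $\rho$ \cite{CG}. It therefore lifts isometrically to a convex domain of the universal cover, and we may assume that $\M$ is simply connected.

Suppose that the theorem fails. Then there are simply connected manifolds $\M_j$ with $1-o(1)\le\sec\le1$, convex domains $\Om_j$, and critical points $x_j$ of their torsion functions $u_j$ at which the Hessian is not negative definite. By Klingenberg's estimate the injectivity radius of $\M_j$ is at least $\pi$. In orthonormal frames, the curvature tensors converge uniformly to that of the unit sphere, for which $\kappa=1$. If $\rho_j(x_j)\to0$ along a subsequence, we rescale as above and contradict Proposition \ref{key}. Hence $\rho_j(x_j)\ge c>0$.

By the compactness theorem for manifolds with bounded curvature, diameter and inverse injectivity radius \cite{Pe}, a subsequence of $\M_j$ converges in $C^{1,\alpha}$. The limit is simply connected with constant curvature $1$, so it is the round sphere. Let $\rho_j\to\rho$ and $x_j\to x$. The open set $\Om=\{\rho>0\}\subsetneq\Sp^d$ contains $x$. Since the $\rho_j$ are concave, it contains the short arc between any two of its nonantipodal points. So it is a convex domain contained in an open hemisphere. By \eqref{hardy}, $u_j\le C\rho_j$. Schauder estimates then show that $u_j$ converges in $C^2_{\rm loc}(\Om)$ to the torsion function $u$ of $\Om$. Thus $\nabla u(x)=0$, and $\nabla^2u(x)(e,e)\ge0$ for some unit vector $e$.

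By \cite[Theorem 1.2]{LW}, the torsion function of a strictly convex domain of $\Sp^d$ has concave square root. Exhausting $\Om$ by such domains in a gnomonic chart, we see that $\sqrt u$ is concave. In particular $e\in\ker\nabla^2u(x)$. Extend $e$ by radial parallel transport from $x$. The function
\[q=\nabla^2u(e,e)-\frac{(\partial_eu)^2}{2u}\]
is nonpositive and vanishes at $x$, where its second term vanishes to fourth order. On the unit sphere,
\[\Delta\nabla^2u=\nabla^2\Delta u+2d\,\nabla^2u-2(\Delta u)g .\]
Hence $\Delta q(x)=2>0$, which is impossible at a maximum point of $q$.
\end{proof}

\section{Proof of Theorems \ref{T3} b) and \ref{T2}}\label{s6}
Thin convex domains along a geodesic were used in negative curvature in \cite{BCNSWW,KN}, and our first two constructions borrow that idea. In both of them, $\beta\ge0$ denotes a sum of $n-1$ smooth bump functions with disjoint supports in $(-t_0/2,t_0/2)$.

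We also use the following remark. Let $\Om$ be a smooth connected open set, relatively compact in a strongly convex ball, whose boundary has positive second fundamental form. Then $\Om$ is convex. Indeed, the pairs of points whose segment lies in $\Om$ form an open subset of $\Om\times\Om$. This subset is also closed, because a segment in $\overline\Om$ cannot touch $\partial\Om$ at an interior point.

\begin{proof}[Proof of Theorem \ref{T3} b)]
Choose $e$ and $K\subset e^\perp$ with $x_K=0$ and $\tr(R_eS_K)=-a<0$. Let $(t,y)$ be Fermi coordinates along $t\mapsto\exp_p(te)$, and let $R(t)$ be the Jacobi operator of this geodesic, so that $R(0)=R_e$. The Christoffel symbols vanish at $y=0$, and $\Gamma^i_{tt}=(R(t)y)_i+O(|y|^2)$. Put $y=rx$. As $r\to0$, the Levi-Civita connection in the coordinates $(t,x)$ converges to the connection whose geodesics solve
\begin{equation}\label{geo}
\ddot t=0,\qquad\ddot x=-\dot t^2R(t)x .
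\end{equation}

For small $t$ define
\[J(t)=I-\tfrac{t^2}2R_e,\qquad A(t)=\big(\max U_{J(t)K}\big)^{-1/2}J(t).\]
The map $A$ is smooth, because the maximum of $U_K$ is nondegenerate, and $\max U_{A(t)K}=1$ for all $t$. By \eqref{stretch}, at $t=0$ we have $A'=0$ and $A^{-1}(A''+RA)=-aI$. Along \eqref{geo}, the variable $\zeta=A(t)^{-1}x$ satisfies
\[\ddot\zeta=-2\dot t\,A^{-1}A'\dot\zeta-\dot t^2A^{-1}(A''+RA)\zeta .\]
Write $K=\{Q<1\}$, where $Q$ is smooth, $D^2Q>0$ and $\min Q=Q(0)=0$. If $t_0$ is small, then for $|t|\le t_0$ and $\zeta\in\overline K$ the second derivative of $Q(\zeta)$ along \eqref{geo} is at least $c(|\dot\zeta|^2+|\zeta|^2\dot t^2)$.

Let $\psi\ge0$ be smooth, with $\psi=0$ for $|t|\le t_0/2$, $\psi''>0$ elsewhere, and $\psi(\pm t_0)>1$. Set
\[F=Q(\zeta)+\psi(t)+\lambda\beta(t),\qquad D=\{|t|<t_0,\ F<1\}.\]
For small $\lambda>0$, at each point of $\partial D$ we have $dF\neq0$, and the Hessian of $F$ for \eqref{geo} is positive definite. Indeed, $|\zeta|\ge c$ on $\partial D\cap\{|t|\le t_0/2\}$, and $\psi''>0$ on the rest of $\partial D$. Positivity persists for small $r$. By the remark, $\Om_r=\{(t,rx):(t,x)\in D\}$ is a strictly convex domain. It contains $p$, and its diameter is $O(t_0+r)$.

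Let $u_r$ be the small solution on $\Om_r$. A barrier of the form $C_1r^2-C_2|y|^2$ shows that $u_r/r^2$ is bounded. Fix $t$ with $|t|<t_0/2$, and dilate by $1/r$ about $(t,0)$. The domains converge smoothly to the flat cylinder over the section $D_t=\{x:(t,x)\in D\}$, on which the torsion problem has only one bounded solution. Hence $r^{-2}u_r(t,r\,\cdot)\to U_{D_t}$ uniformly on $D_t$. Now $\max U_{D_t}=1$ where $\beta(t)=0$, and $\max U_{D_t}<1$ where $\beta(t)>0$. So for small $r$ some superlevel set of $u_r$ has at least $n$ components, and each of them contains a local maximum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} a)]
\emph{Step 1: the sections.} In polar coordinates $(s,\omega)\in[0,\pi]\times\Sp^{d-2}$ on $\Sp^{d-1}$, consider the smooth metrics
\[h^\sigma=ds^2+\exp(-2\sigma\sin^2s)\sin^2s\,d\omega^2 .\]
Let $Q=1-\cos s$ and $c_0=1-\cos\frac1{10}$. For $h^\sigma$, the torsion function of the ball $\{Q<c\}=\{s<s_c\}$ has maximum
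\[m(\sigma,c)=\int_0^{s_c}\!\!\int_0^s\Big(\frac{\sin s'}{\sin s}\Big)^{d-2}\exp\big((d-2)\sigma(\sin^2s-\sin^2s')\big)\,ds'\,ds .\]
Since $d\ge3$, both partial derivatives of $m$ are positive at $(0,c_0)$. In particular, shrinking the metric in this way raises the maximum. The equation
\[(1-t^2)\,m(\chi_0(t),c_0-t^2)=m(0,c_0)\]
thus defines a function $\chi_0(t)=bt^2+O(t^4)$ with $b>0$.

Given $\eta>0$, take $t_0$ and then $\lambda>0$ small, so that $\chi_0-\lambda\beta$ is convex on $[-2t_0,2t_0]$. Extend it from $[-t_0,t_0]$ to a smooth convex function with slope $O(t_0)$, and multiply by a fixed cutoff. This gives $\chi\in C_c^\infty(-\frac12,\frac12)$ with
\[\chi=\chi_0-\lambda\beta\ \text{ on }[-t_0,t_0],\qquad|\chi|+|\chi'|\le\eta,\qquad\chi''\ge-\eta .\]

\emph{Step 2: the metric.} For $|t|<1$ put
\[g_\Lambda=\Big(\Lambda^2+\frac{t^2}{1-t^2}\Big)dt^2+h_t,\qquad h_t=(1-t^2)h^{\chi(t)} .\]
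For $|t|\ge\frac12$ this is the metric of an ellipsoid of revolution in $\R^{d+1}$. So it extends smoothly to $\Sp^d$, and its curvature operator is positive in that region.

For $|t|\le\frac12$, split the bivectors into those tangent to the slices $\{t={\rm const}\}$ and those containing the normal. By the Gauss equation, the first diagonal block of the curvature operator is at least $1-O(\eta)-O(\Lambda^{-2})$. By the Codazzi equation, the off-diagonal block is $O(\eta/\Lambda)$. The second diagonal block has eigenvalues $\Lambda^{-2}(-\partial_t^2a_i/a_i+O(\Lambda^{-2}))$, where $a_1=\sqrt{1-t^2}$ and $a_2=a_1\exp(-\chi\sin^2s)$. Here
\[-\frac{\partial_t^2a_1}{a_1}\ge1,\qquad-\frac{\partial_t^2a_2}{a_2}=-\frac{\partial_t^2a_1}{a_1}+\chi''\sin^2s+O(\eta)\ge1-O(\eta).\]
So the curvature operator is positive if $\eta$ is small and $\Lambda$ is large.

\emph{Step 3: the domain.} Let $F=Q+t^2$ and $\Om=\{F<c_0\}$. As $\Lambda\to\infty$, the Hessian of $F$ converges to
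\[\cos s\,h^0+O(\eta)+\frac{2t\sin s}{1-t^2}\,ds\,dt+2\,dt^2 ,\]
which is positive definite on $V=\{s\le1,\ |t|\le\frac14\}$. It remains to check that minimizing geodesics between points of $\Om$ stay in $V$.

Let $\tau$ be the arclength along the $t$-lines. For $|t|\le\frac14$ we have $\frac12h^0\le h_t\le2h^0$. So two points of $\Om$ whose $\tau$-coordinates differ by $T\ge0$ are at distance at most $(T^2+\frac2{25})^{1/2}$. Along a minimizing geodesic between them, the total variation of $\tau$ is therefore at most $T+1$. This keeps it in $|t|\le\frac14$ for large $\Lambda$. The $h^0$-length $l$ of its projection to $\Sp^{d-1}$ then satisfies $T^2+l^2/2\le T^2+\frac2{25}$. Hence $l\le\frac25$ and the geodesic stays in $V$. Thus $\Om$ is strictly convex.

A fixed multiple of $c_0-Q$ bounds the torsion function of $(\Om,g_\Lambda)$. As in the previous proof, when $\Lambda\to\infty$ this function converges uniformly on each slice with $|t|<t_0/2$ to the torsion function of $(\{Q<c_0-t^2\},h_t)$. The maximum of the latter is $(1-t^2)m(\chi(t),c_0-t^2)$. It equals $m(0,c_0)$ where $\beta(t)=0$, and it is smaller where $\beta(t)>0$. This gives $n$ local maxima for large $\Lambda$.
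\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} b)]
In a gnomonic chart $y=(x,y_d)\in\R^{d-1}\times\R$, the sphere of curvature $\e$ has the metric
\[g_\e=\frac{|dy|^2}{1+\e|y|^2}-\frac{\e(y\cdot dy)^2}{(1+\e|y|^2)^2},\]
whose geodesics are straight lines. Let $\Sigma=\{|y_d|<1\}$. Fix an even function $0\not\equiv a\in C_c^\infty(-1,1)$, nonincreasing on $[0,1)$, and a cutoff $\chi\in C_c^\infty(\R^{d-1})$ with $0\le\chi\le\chi(0)=1$. Put
\[\varphi=\lambda\cos(x_1)\,a(y_d)\,\chi(x/\Lambda),\qquad g=\exp(2\e\varphi)\,g_\e,\qquad\Om=\Sigma\cap\{|y|<\e^{-1/4}\}.\]
We choose $\lambda$ first, then $\Lambda$ large, and finally $\e$ small.

For large $\Lambda$ the operator norm of $D^2\varphi$ is at most $C_1\lambda$, with $C_1$ an absolute constant. For small $\e$ the sectional curvatures of $g$ therefore lie between $\e(1-3C_1\lambda)$ and $\e(1+3C_1\lambda)$. Assume that $12C_1\lambda<1$. Then the convexity radius of $g$ is at least $c\e^{-1/2}$. The set $\Om$ is exhausted by Euclidean strictly convex domains that contain the support of $\varphi$. By the remark, $\Om$ is convex for $g$.

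The function $\bar u=(1-y_d^2)/(2+2\e|y|^2)$ is the restriction of a quadratic form to the sphere, and satisfies $-\Delta_{g_\e}\bar u=1-\e+2(d+1)\e\bar u$. Let $u$ be the torsion function of $(\Om,g)$. By the maximum principle,
\[\frac{|u-\bar u|}\e\le C(1-y_d^2)+C\e^{-1}\exp(-c\e^{-1/4})\cos y_d\sum_{i<d}\cosh(x_i/2),\]
with $c$ and $C$ independent of $\e$. Hence $(u-\bar u)/\e$ converges locally uniformly to the bounded solution of
\[-\Delta w=1-(d+1)(1-y_d^2)+2\varphi-(d-2)\,y_d\,\partial_d\varphi\ \text{ in }\Sigma,\qquad w=0\ \text{ on }\partial\Sigma .\]
It follows that, locally uniformly in $x$,
\[\max_{y_d}u(x,y_d)=\tfrac12+\e\big(w(x,0)-\tfrac12|x|^2\big)+o(\e).\]
As $\Lambda\to\infty$, the function $w(x,0)$ converges locally uniformly to a constant plus $b\cos x_1$, where
\[b=\lambda\int_{-1}^1G(s)\big(2a(s)-(d-2)\,s\,a'(s)\big)\,ds\ge c_1\lambda d .\]
Here $G$ is the Dirichlet Green function of $-\partial_s^2+1$ on $(-1,1)$ with pole at $0$, and $c_1>0$ is an absolute constant.

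Take $\lambda=2\pi n/(c_1d)$. Then $b\cos x_1-\frac12|x|^2$ has at least $n$ strict local maxima. So $u$ has at least $n$ local maxima for large $\Lambda$ and small $\e$. After rescaling $g$, the statement follows with $C=24\pi C_1/c_1$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AL} S. Aryan, M. B. Law, \emph{Concavity for elliptic and parabolic equations in locally symmetric spaces with nonnegative curvature}, 2025.
\bibitem{BCNSWW} T. Bourni, J. Clutterbuck, X. H. Nguyen, A. Stancu, G. Wei, V.-M. Wheeler, \emph{The vanishing of the fundamental gap of convex domains in $\mathbb H^n$}, Ann. Henri Poincar\'e 23 (2022).
\bibitem{CC} X. Cabr\'e, S. Chanillo, \emph{Stable solutions of semilinear elliptic problems in convex domains}, Selecta Math. 4 (1998).
\bibitem{CS} L. Caffarelli, S. Salsa, \emph{A Geometric Approach to Free Boundary Problems}, Amer. Math. Soc., 2005.
\bibitem{CG} J. Cheeger, D. Gromoll, \emph{On the structure of complete manifolds of nonnegative curvature}, Ann. of Math. 96 (1972).
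\bibitem{DGM} F. De Regibus, M. Grossi, D. Mukherjee, \emph{Uniqueness of the critical point for semi-stable solutions in $\R^2$}, Calc. Var. Partial Differential Equations 60 (2021).
\bibitem{EGG} A. Enciso, F. Gladiali, M. Grossi, \emph{Solutions to general elliptic equations on nearly geodesically convex domains with many critical points}, arXiv:2502.03355.
\bibitem{GNN} B. Gidas, W.-M. Ni, L. Nirenberg, \emph{Symmetry and related properties via the maximum principle}, Comm. Math. Phys. 68 (1979).
\bibitem{GG} F. Gladiali, M. Grossi, \emph{On the number of critical points of solutions of semilinear equations in $\R^2$}, arXiv:1907.09895.
\bibitem{GGP} F. Gladiali, M. Grossi, L. Provenzano, \emph{The role of the curvature of a surface in the shape of the solutions to elliptic equations}, arXiv:2510.15098.
\bibitem{GP} M. Grossi, L. Provenzano, \emph{On the critical points of semi-stable solutions on convex domains of Riemannian surfaces}, arXiv:2306.10641.
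\bibitem{HL} Q. Han, F. Lin, \emph{Elliptic Partial Differential Equations}, 2nd ed., Amer. Math. Soc., 2011.
\bibitem{JK} J. Jost, H. Karcher, \emph{Geometrische Methoden zur Gewinnung von a-priori-Schranken f\"ur harmonische Abbildungen}, Manuscripta Math. 40 (1982).
\bibitem{Ke} A. U. Kennington, \emph{Power concavity and boundary value problems}, Indiana Univ. Math. J. 34 (1985).
\bibitem{KN} G. Khan, X. H. Nguyen, \emph{Negative curvature constricts the fundamental gap of convex domains}, Ann. Henri Poincar\'e 25 (2024).
\bibitem{KNTW} G. Khan, X. H. Nguyen, M. Tuerkoen, G. Wei, \emph{Log-concavity and fundamental gaps on surfaces of positive curvature}, Comm. Anal. Geom. (2025).
\bibitem{KST} G. Khan, S. Saha, M. Tuerkoen, \emph{Concavity properties of solutions of elliptic equations under conformal deformations}, 2025.
\bibitem{KL} N. J. Korevaar, J. L. Lewis, \emph{Convex solutions of certain elliptic equations have constant rank Hessians}, Arch. Rational Mech. Anal. 97 (1987).
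\bibitem{LeW} Y. I. Lee, A. N. Wang, \emph{Estimate of $\lambda_2-\lambda_1$ on spheres}, Chinese J. Math. 15 (1987).
\bibitem{LW} X. Liang, W. Wang, \emph{Transformed convexity for Lane--Emden equations and torsion on spherical domains}, arXiv:2610.17012.
\bibitem{ML} L. G. Makar-Limanov, \emph{The solution of the Dirichlet problem for the equation $\Delta u=-1$ in a convex region}, Mat. Zametki 9 (1971).
\bibitem{Pe} P. Petersen, \emph{Riemannian Geometry}, 3rd ed., Springer, 2016.
\bibitem{ZZ} W. Zhang, Q. Zhou, \emph{Power convexity of the torsion function on horo-convex domains in hyperbolic space}, arXiv:2609.02516.
\end{thebibliography}
\end{document}
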